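\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\LCE}{\mathrm{LCE}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\prank}{\mathsf{prank}}
\newcommand{\pselect}{\mathsf{pselect}}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Rightmost Lempel--Ziv (LZ77) Factorization in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
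\maketitle

\begin{abstract}
The Lempel--Ziv (LZ77) factorization cuts a text greedily into phrases and replaces each phrase with a pointer to an earlier occurrence. Compressors store the pointer as a distance and spend fewer bits on smaller distances, so the best pointer leads to the closest earlier occurrence. The factorization with these pointers is called \emph{rightmost LZ77}. For a text in $[0\dd\sigma)^n$, the fastest known algorithm, due to Belazzougui and Puglisi (SODA 2016), takes $\bigO(n+(n\log\sigma)/\sqrt{\log n})$ time. Kempa and Kociumaka (FOCS 2024) showed that, over small alphabets, the phrases and their \emph{leftmost} occurrences can be found in $o(n)$ time. The rightmost variant has remained at $\Omega(n)$ time even for binary texts.

We give the first sublinear-time algorithm for rightmost LZ77. It is deterministic and runs in $\bigO((n\log\sigma)/\sqrt{\log n})$ time and the optimal $\bigO(n/\log_\sigma n)$ words of space, with or without self-overlaps. For a binary text, the time is $\bigO(n/\sqrt{\log n})$. These bounds equal the best published ones for LZ77 with arbitrary pointers.

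The result follows from a more general algorithm that, for a batch of substrings and thresholds, finds the last occurrence of each substring before its threshold. Following Kempa and Kociumaka, we use a string synchronizing set to turn this task into prefix range queries. Here these are \emph{predecessor} queries, which, unlike minimum queries, cannot be answered from one stored value per block. We show that they can nevertheless be answered offline within the same time, provided that an average query matches few strings, and that LZ77 phrases satisfy this condition.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Lempel--Ziv (LZ77) factorization~\cite{LZ76,ZL77} splits a text $T$ into \emph{phrases} $f_1\cdots f_z$. Going from left to right, it makes each phrase as long as possible subject to having an earlier occurrence, called a \emph{source}. A letter seen for the first time is a phrase on its own. The text determines the phrases, but a phrase may have many sources. In the \emph{rightmost} LZ77 factorization, every phrase points to the last of them. This variant has been studied for several reasons.
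\begin{itemize}
\item Compressors encode a source by its distance from the phrase. For every code whose length is nondecreasing in the distance, rightmost sources give the shortest encoding of the greedy phrases. The gain over other choices can be asymptotic~\cite{FNV13}.
\item Finding the most recent match of a string is a basic indexing task in its own right~\cite{ALU02,Lar14}.
\item The choice of sources affects the known complexity. Leftmost sources can be found in linear time for every integer alphabet. For rightmost sources, linear time is known only for restricted alphabets~\cite{BP16,EFP23}.
\end{itemize}

We work in the word RAM model, where $T\in[0\dd\sigma)^n$ occupies $\bigO(n/\log_\sigma n)$ words. The number of phrases obeys the same bound, so neither the input nor the output forces an algorithm to take $\Omega(n)$ time. Kempa and Kociumaka~\cite{KK24} exploited this to compute LZ77 in $\bigO((n\log\sigma)/\sqrt{\log n})$ time, by building an index for leftmost occurrences. Reversing the text does not adapt their index to our problem. It gives the last occurrence of a phrase in the whole text, which is never to the left of the phrase.

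Table~\ref{tab:bounds} lists the algorithms for rightmost LZ77. All earlier ones take $\Omega(n)$ time. The closest partial result is by Ellert, Fischer, and Pedersen~\cite{EFP23}, who find in $\bigO(n/\log_\sigma n)$ time the rightmost sources of the phrases of length $\Omega(\log^{6.66}n/\log^2\sigma)$. In a random text, however, the phrases have length $\bigO(\log_\sigma n)$. This leaves the following question.
\[
\text{\emph{Can the closest earlier occurrences of all LZ77 phrases be found in $o(n)$ time?}}
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Time & Space (words) & Reference\\
\midrule
$\bigO(n\log n)$ & $\bigO(n)$ & \cite{ALU02,Lar14}\\
$\bigO(n+(n\log\sigma)/\log\log n)$ & $\bigO(n)$ & \cite{FNV13}\\
$\bigO(n\log\log\sigma+(n\log\sigma)/\sqrt{\log n})$ & $\bigO(n/\log_\sigma n)$ & \cite{BP16}\\
$\bigO(n+(n\log\sigma)/\sqrt{\log n})$, randomized & $\bigO(n/\log_\sigma n)$ & \cite{BP16}\\
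$\bigO((n\log\sigma)/\sqrt{\log n})$ & $\bigO(n/\log_\sigma n)$ & Theorem~\ref{th:main}\\
\bottomrule
\end{tabular}
\caption{Algorithms for the rightmost LZ77 factorization.}\label{tab:bounds}
\end{table}

\paragraph{Our Results}
We answer the question positively whenever $\log\sigma=o(\sqrt{\log n})$. This is the same range in which~\cite{KK24} is sublinear. All algorithms in this paper are deterministic.

\begin{theorem}[Rightmost LZ77, Section~\ref{sec:lz}]\label{th:main}
Let $T\in[0\dd\sigma)^n$, where $2\le\sigma=n^{\bigO(1)}$, be given in packed form. The rightmost LZ77 factorization of $T$, with or without self-overlaps, can be computed in $\bigO((n\log\sigma)/\sqrt{\log n})$ time and $\bigO(n/\log_\sigma n)$ space.
\end{theorem}

For binary texts, this is faster than the previous bound by a factor of $\sqrt{\log n}$. Any further speedup would also speed up dictionary matching with $\Theta(n/\log n)$ binary patterns of length $\Theta(\log n)$, because that problem reduces to computing the parity of $z$~\cite{KK25}. For $\log\sigma\ge\sqrt{\log n}$, our time equals the randomized bound of~\cite{BP16}. In particular, we do not settle whether rightmost LZ77 takes linear time for polynomial alphabets.

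Theorem~\ref{th:main} follows from a result that does not depend on how the text was parsed. A \emph{previous-occurrence query} $(j,\ell,t)$ asks for the largest position smaller than $t$ at which the \emph{pattern} $T[j\dd j+\ell)$ occurs in $T$. A batch of queries has \emph{multiplicity} at most $\mu$ if no string is the pattern of more than $\mu$ queries.

\begin{theorem}[Previous occurrences, Section~\ref{sec:occ}]\label{th:batch}
Let $\gamma\ge1$ be a constant, and let $T$ be as in Theorem~\ref{th:main}. Every batch of previous-occurrence queries with total pattern length $\bigO(n)$ and multiplicity at most $(\sigma\log n)^\gamma$ can be answered in $\bigO((n\log\sigma)/\sqrt{\log n})$ time and $\bigO(n/\log_\sigma n)$ space.
\end{theorem}

The key idea of~\cite{KK24} is to sample $\bigO(n/\log_\sigma n)$ text positions consistently and to describe the occurrences of a pattern by a \emph{prefix range} over the sample: an interval for the right context and a prefix condition for the left context. The leftmost occurrence is the minimum over this range. We need the predecessor of a threshold instead. Given keys $A[1\dd m']$ and strings $S[1\dd m']$, a \emph{prefix range predecessor query} $(b,e,X,t)$ asks for
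\[
\max\{A[i]: i\in(b\dd e],\ X\text{ is a prefix of }S[i],\text{ and }A[i]<t\}.
\]
Its \emph{weight} is the number of indices $i\in(b\dd e]$ for which $X$ is a prefix of $S[i]$. The threshold adds a third dimension to the problem. Our main technical result says that this dimension costs nothing asymptotically when the average weight is small.

\begin{theorem}[Prefix range predecessor, Section~\ref{sec:prp}]\label{th:prp}
Let $\sigma\ge2$ be a power of two, and let $m,\lambda\ge1$ and $K\ge2$ be integers with $\sigma^\lambda\le m^{1/4}$, $K\le m^{1/4}$, and $\log K=\bigO(\log\sigma+\log\log m)$. Suppose that we are given at most $m$ keys, each paired with a packed string from $[0\dd\sigma)^\lambda$, and at most $m$ prefix range predecessor queries with $|X|<\lambda$. Keys and thresholds are $\bigO(\log m)$-bit integers. If the total weight of the queries is at most $Km$, then they can be answered in $\bigO(m\sqrt{\log m})$ time and $\bigO(m)$ space.
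\end{theorem}

\paragraph{Related Work}
Belazzougui and Puglisi~\cite{BP16} already treat long phrases separately, cut the suffix array into blocks, and exploit the bounded multiplicity of greedy phrases. We use all three ideas. Their algorithm visits all $n$ suffixes, which ours must avoid. Besides their result on long phrases, Ellert et al.~\cite{EFP23} solve the rightmost variant of LZ-End in linear time. Bille et al.~\cite{BCFG17} approximate the rightmost distances. Hon et al.~\cite{HSTV12} relate position-restricted pattern matching in compact space to orthogonal range searching, and they give an index for patterns of at least polylogarithmic length.

Processing $\sqrt{\log m}$ levels of a tree at once on packed values goes back to Chan and P\u{a}tra\c{s}cu~\cite{CP10} and to fast wavelet tree construction~\cite{BGKS15,MNV16}. We follow the version developed for prefix minimum queries in~\cite{KK24}, where keys are replaced with their ranks inside short blocks. Synchronizing sets were introduced in~\cite{KK19} and combined with prefix range queries in~\cite{KK23}. Other sublinear-time results in this line concern longest common substrings~\cite{CKPR21}, shortest unique and absent substrings~\cite{CMPVZ26}, suffixient arrays~\cite{FNORRU26}, and suffix array indexes~\cite{KK26}.

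\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes the notation and states the results we use, and Section~\ref{sec:overview} outlines the algorithm. Sections~\ref{sec:tools}, \ref{sec:occ}, and~\ref{sec:lz} prove Theorems~\ref{th:prp}, \ref{th:batch}, and~\ref{th:main}, respectively.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Definitions}
We write $[i\dd j]$, $[i\dd j)$, $(i\dd j]$, and $(i\dd j)$ for integer intervals and use the same notation for fragments of strings. Strings are indexed from $1$, and $\rev U$ is the reverse of $U$. Let $\Sigma=[0\dd\sigma)$. The set of starting positions of the occurrences of $P$ in $T$ is $\Occ(P,T)$. The length of the longest common prefix of $T[i\dd n]$ and $T[j\dd n]$ is $\LCE(i,j)$. A positive integer $p$ is a \emph{period} of $U$ if $U[i]=U[i+p]$ whenever both symbols exist. Logarithms are binary, and $\max\emptyset=-\infty$.

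\paragraph{Model of Computation}
We use the word RAM with words of at least $\log n$ bits and measure space in words. A packed string uses $\lceil\log\sigma\rceil$ bits per symbol, so we may assume that $\sigma$ is a power of two. We also assume that $n$ and $m$ exceed a suitable constant. We often use the fact that radix sort stably sorts $\bigO(m)$ records by $\bigO(\log m)$-bit keys in $\bigO(m)$ time.

\paragraph{Lempel--Ziv Compression}
A \emph{source} of $T[j\dd j+\ell)$ is an occurrence of this string at a position $i<j$. Without self-overlaps, we require $i+\ell\le j$ instead. In both variants, the LZ77 phrase starting at $j$ is the longest nonempty fragment starting at $j$ that has a source, or $T[j]$ if there is none. The rightmost factorization reports the largest source of each phrase that has one. For example, the fifth phrase of $\mathtt{a\cdot b\cdot b\cdot ab\cdot a\cdot abbab}$ has sources $1$ and $4$, and we report $4$.

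\begin{theorem}[{\cite[Theorem~1.1]{KK24}}]\label{th:lz}
Given a packed text $T\in\Sigma^n$, its LZ77 phrases, in either variant, can be computed in $\bigO((n\log\sigma)/\sqrt{\log n})$ time and $\bigO(n/\log_\sigma n)$ space.
\end{theorem}

\paragraph{String Synchronizing Sets}

\begin{definition}[\cite{KK19}]\label{def:sss}
A set $\SSS\subseteq[1\dd n-2\tau+1]$ is \emph{$\tau$-synchronizing} for $T$ if it has two properties.
\begin{description}
\item[Consistency:] For $i,j\in[1\dd n-2\tau+1]$ with $T[i\dd i+2\tau)=T[j\dd j+2\tau)$, we have $i\in\SSS$ if and only if $j\in\SSS$.
\item[Density:] For $i\in[1\dd n-3\tau+2]$, the interval $[i\dd i+\tau)$ is disjoint from $\SSS$ if and only if $T[i\dd i+3\tau-1)$ has a period at most $\tau/3$.
\end{description}
\end{definition}

\begin{theorem}[{\cite[Theorems~8.11, 4.3, and~5.4]{KK19}}]\label{th:sss}
Let $T\in\Sigma^n$ be packed, and let $\tau=\lfloor\frac1{20}\log_\sigma n\rfloor\ge1$. In $\bigO(n/\tau)$ time, one can
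\begin{enumerate}
\item construct a $\tau$-synchronizing set $\SSS$ of size $\bigO(n/\tau)$,
\item sort the suffixes $T[s\dd n]$, for $s\in\SSS$, lexicographically, and
\item build a structure that answers $\LCE$ queries on $T$ in $\bigO(1)$ time.
\end{enumerate}
\end{theorem}

\paragraph{Prefix Rank and Selection Queries}
For a sequence $S$ of strings, $\prank(i,X)$ is the number of strings in $S[1\dd i]$ that start with $X$, and $\pselect(r,X)$ is the index of the $r$th string in $S$ that starts with $X$. We use the following special case of a known trade-off.

\begin{proposition}[{\cite[Proposition~4.3]{KK23}}]\label{pr:rank}
Let $m\ge\sigma^\lambda\ge2$. A sequence of at most $m$ packed strings from $\Sigma^\lambda$ can be preprocessed in $\bigO(m\sqrt{\log m})$ time and $\bigO(m)$ space so that $\prank$ and $\pselect$ take $\bigO(\sqrt{\log m})$ time.
\end{proposition}

\section{Technical Overview}\label{sec:overview}

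In this overview, the text is binary. Let $\tau=\Theta(\log n)$ and $m=\Theta(n/\log n)$. There are $\bigO(m)$ phrases, so we can spend $\bigO(\sqrt{\log n})$ time on each.

\subsection{From Phrases to Prefix Range Queries}

Phrases longer than $\Lambda\approx\log^8n$ are so few that a range tree on a sparse sample of the text handles them. Phrases that are shorter than $3\tau-1$, or highly periodic, are also few: there are few such strings, and the greedy parse repeats each at most a constant number of times.

Every other phrase contains a synchronizing position, and all its occurrences contain one at the same offset. Sort the synchronizing positions by the suffixes that start there, and label each with the reversed $\tau$ symbols that precede it. The rightmost source is then the answer to a prefix range predecessor query on $\bigO(m)$ labeled keys. Adding $\bigO(m)$ further keys covers the phrases that begin with a long periodic prefix.

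\begin{description}
\item[\normalfont\itshape Observation 1: The queries have small total weight.]
Up to boundary effects, the weight of a query is the number of occurrences of its phrase. At most $\Lambda$ distinct strings of length at most $\Lambda$ start at any text position, and each is a phrase $\bigO(1)$ times. The total weight is thus $\bigO(n\Lambda)=\bigO(Km)$ for some $K=\polylog n$. Hence the queries can be cut into $\bigO(m)$ pieces of weight at most $K$.
\end{description}

\subsection{Answering the Queries}

As in~\cite{KK24}, we divide the labels into bands of $a\approx\sqrt{\log m}$ symbols and spend $\bigO(m)$ time per band. Within a band, we cut the sequence into blocks of size $2^{\bigO(a)}$, inside which keys can be replaced with $\bigO(a)$-bit ranks. A minimum query that spans many blocks can use one stored minimum per block and prefix. No such value exists for a predecessor query, whose answer depends on its threshold.

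\begin{description}
\item[\normalfont\itshape Observation 2: A query of weight at most $K$ can be confined to one block.]
We insert each query into the sequence, where it asks about the next $c\le K$ keys whose labels start with $X$. These keys may be arbitrarily far away. However, it suffices to extend each block with the next $K$ keys of every possible label. For blocks of size $K2^a$, this at most doubles the data. The threshold now receives a short rank too.
\item[\normalfont\itshape Observation 3: Repeating the reduction makes the third dimension cheap.]
Solving an extended block directly would take $\Theta(\log K)$ passes for each of its $a$ prefix lengths, which is too slow by a factor of $\log\log n$. We instead split it again, into four bands. This multiplies the number of records by $8$, but the cost of sorting a record, which is quadratic in its length, drops by a factor of about $16$. The whole recursion takes $\bigO(a^2)=\bigO(\log m)$ bit operations per record. It accesses memory only sequentially, so table lookups carry out $\Theta(\log m)$ of these operations at once.
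\end{description}

\paragraph{Summary of New Techniques}
\begin{itemize}
\item We reduce previous-occurrence queries to prefix range predecessor queries of small total weight, using one array for all patterns that contain a synchronizing position (Section~\ref{sec:anchored}).
\item We replace the per-block summaries used for minimum queries with extended blocks, which preserve the entire set of keys relevant to each query (Lemma~\ref{lm:local}).
\item We apply this reduction recursively on packed data, so that predecessor queries cost asymptotically no more than minimum queries (Lemma~\ref{lm:compact}).
\end{itemize}

\section{Auxiliary Tools}\label{sec:tools}

Throughout this section, the word size is $\Omega(\log m)$.

\subsection{Packed Computation on Tapes}\label{sec:tapes}

We describe the packed parts of our algorithms as \emph{tape machines}, that is, fixed deterministic Turing machines with a constant number of tapes and a finite alphabet. The RAM stores each tape as a constant number of packed bit arrays. Integers are written in binary in one array, and field boundaries are marked in another. The RAM can thus write or read an $\bigO(\log m)$-bit field in $\bigO(1)$ time. The following speedup is classical.

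\begin{lemma}[cf.~\cite{HPV75}]\label{lm:sim}
For every tape machine, after $\bigO(\sqrt m)$-time preprocessing, any run of $s$ steps can be simulated in $\bigO(1+s/\log m)$ time.
\end{lemma}
\begin{proof}
Let $h=\lceil\epsilon\log m\rceil$. The effect of the next $h$ steps depends only on the state and on the cells within distance $h$ of the heads. These amount to $\bigO(h)$ bits. For a sufficiently small constant $\epsilon>0$, a table of all effects has $\bigO(m^{1/3})$ entries, each computable in $\bigO(h)$ time. One lookup and $\bigO(1)$ word operations then perform $h$ steps.
\end{proof}

Consider a list of $N\le2^{\bigO(\beta)}$ records, each with $\bigO(1)$ fields of $\bigO(\beta)$ bits. A tape machine can \emph{scan} the list in either direction in $\bigO(N\beta)$ steps. During a scan, it may keep $\bigO(1)$ records and perform $\bigO(1)$ comparisons, additions, and shifts per record. In particular, it can stably partition the list by one bit in $\bigO(N\beta)$ steps, and hence stably \emph{sort} it by any field in $\bigO(N\beta^2)$ steps.

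Both on tapes and in the RAM, we use the following step. The entries of an instance are data entries, which carry keys, and queries, which carry thresholds. To \emph{reduce an instance to ranks}, we sort its entries by these values, placing queries first in case of ties, and replace each value with its index in this order. A key is smaller than a threshold before the reduction if and only if it is smaller afterwards. Answers are translated back with $\bigO(1)$ sorts and scans. In the RAM, one radix sort reduces many instances at once, with the instance number as the leading part of the sort key.

\subsection{Offline Range Predecessor}

\begin{definition}
A \emph{$\beta$-bit range predecessor instance} consists of data entries $(p,v)$ and queries $(b,e,t)$, where $p,b,e\in[0\dd2^\beta)$. Positions $p$ may repeat. The answer to $(b,e,t)$ is the largest key $v<t$ of a data entry with $b<p<e$.
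\end{definition}

Write positions with a fixed number of digits in some base. A \emph{class of depth $i$} is the set of all positions with a given sequence of $i$ leading digits. Its \emph{parent} is the class of depth $i-1$ containing it.

\begin{observation}\label{ob:class}
Every $p\in(b\dd e)$ lies in a class that is contained in $(b\dd e)$ and whose parent contains $b$ or $e$.
\end{observation}
\begin{proof}
Take the largest class that contains $p$ and is contained in $(b\dd e)$. Its parent is an interval that contains $p$ and a position outside $(b\dd e)$.
\end{proof}

\begin{lemma}\label{lm:rp-tape}
A tape machine solves any $\beta$-bit range predecessor instance with $N\le2^{\bigO(\beta)}$ entries and $\bigO(\beta)$-bit keys and thresholds in $\bigO(N\beta^2)$ steps.
\end{lemma}
\begin{proof}
We use base $2$. Make two copies of each query, and give them positions $b$ and $e$. Sort all entries by key or threshold, with queries first in case of ties. We then perform rounds $i=1,\ldots,\beta$. At the start of round $i$, the entries of each class of depth $i-1$ are contiguous and in sorted order. A round has two steps.
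\begin{enumerate}
\item Scan the list. Within each class of depth $i-1$, remember the last key seen in each of its two subclasses. On reaching a copy of a query, consider the subclass that does not contain the position of this copy. If it is contained in $(b\dd e)$, its remembered key is a candidate answer. The copy stores its largest candidate so far.
\item Stably partition the list by the $i$th bit of the position. This restores the invariant.
\end{enumerate}
Each candidate is the largest key below $t$ in a class contained in $(b\dd e)$. By Observation~\ref{ob:class}, the classes examined by the two copies cover $(b\dd e)$. A final sort by query identifier lets us take the larger of their two values. We use $\bigO(1)$ sorts and $\bigO(\beta)$ scans.
\end{proof}

The next result is needed only for large alphabets. It uses the technique of~\cite{CP10}; see~\cite{BP16} for a related data structure.

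\begin{proposition}\label{pr:rp-ram}
Let $\beta=\bigO(\log m)$. Any collection of $\beta$-bit range predecessor instances, with $\bigO(m)$ entries in total and $\bigO(\log m)$-bit keys and thresholds, can be solved in $\bigO(m+m\beta/\sqrt{\log m})$ time and $\bigO(m)$ space.
\end{proposition}
\begin{proof}
Let $r=\lceil\sqrt{\log m}\rceil$ and use base $2^r$. We process each depth $i\in[1\dd\lceil\beta/r\rceil]$ as follows.
\begin{enumerate}
\item For each query, consider the classes of depth $i-1$ that contain $b$ and $e$. In each, the subclasses contained in $(b\dd e)$ correspond to an interval of values of the $i$th digit. Create a subquery for this interval if it is nonempty.
\item Group the data entries and subqueries by instance and by class of depth $i-1$. Sort each group by key or threshold, with subqueries first in case of ties. A subquery now asks for the last data entry before it whose $i$th digit lies in its interval.
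\item Cut each group into blocks of $2^r$ entries; only the last may be shorter. For every digit value, add to each block the last data entry with that digit that precedes the block in its group, if one exists. Each subquery now finds its answer in its own block. We maintain the added entries in an array of size $2^r$. This array is needed only for blocks that follow a full block, so the step takes $\bigO(m)$ time and adds $\bigO(m)$ entries.
\item Reduce the blocks to ranks. Each is now an $\bigO(r)$-bit instance with at most $2^{r+1}$ entries, whose positions are the $i$th digits increased by one. Lemma~\ref{lm:rp-tape} solves it in $\bigO(r^2)=\bigO(\log m)$ steps per entry. By Lemma~\ref{lm:sim}, this is $\bigO(1)$ time per entry.
\end{enumerate}
By Observation~\ref{ob:class}, the answer to a query is the largest answer to its subqueries. Each depth takes $\bigO(m)$ time, and the space is reused.
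\end{proof}

\subsection{Prefix Range Predecessor Queries}\label{sec:prp}

Fix $\sigma$ and $K$ as in Theorem~\ref{th:prp}. We first consider queries of weight at most $K$, stored in one sequence with the data.

\begin{definition}\label{def:list}
A \emph{list of width $\lambda$} is a sequence of entries of two kinds:
\begin{itemize}
\item \emph{data entries} $(Y,v)$, with a label $Y\in\Sigma^\lambda$ and a key $v$, and
\item \emph{queries} $(X,c,t)$, with $X\in\Sigma^{<\lambda}$, $c\in[1\dd K]$, and a threshold $t$.
\end{itemize}
The \emph{scope} of a query consists of the first $c$ data entries after it whose labels start with $X$, or of all such entries if there are fewer. Its answer is the largest key smaller than $t$ in its scope. The list is \emph{compact} if it is reduced to ranks and has at most $2K\sigma^\lambda$ entries.
\end{definition}

Let $L$ be a list of width $\lambda$, and let $a$ divide $\lambda$. We break $L$ into lists of width $a$ in two stages.

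\paragraph{Bands}
For $i\in[0\dd\lambda/a)$ and $Z\in\Sigma^{ia}$, let $L_Z$ be the subsequence of $L$ formed by the data entries whose labels start with $Z$ and the queries for which $X$ starts with $Z$ and $|X|<(i+1)a$. In $L_Z$, we delete the prefix $Z$ from all strings and truncate the labels to $a$ symbols. The nonempty lists $L_Z$ with $|Z|=ia$ form \emph{band $i$}.

\paragraph{Extended Blocks}
Cut each $L_Z$ into blocks of $K\sigma^a$ consecutive entries; only the last may be shorter. The \emph{extension} of a block contains, for every $Y\in\Sigma^a$, the first $K$ data entries with label $Y$ that follow the block in $L_Z$, or all of them if there are fewer. An \emph{extended block} is the subsequence of $L_Z$ formed by a block and its extension.

\begin{lemma}\label{lm:local}
The extended blocks have the following properties.
\begin{enumerate}
\item Every query of $L$ belongs to exactly one extended block, and it has the same scope there as in $L$.
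\item An extended block has at most $2K\sigma^a$ entries, and those of one band have at most $2|L|$ entries in total.
\item The extension of a block other than the last in $L_Z$ is obtained from the next extended block by keeping the first $K$ data entries with each label.
\end{enumerate}
\end{lemma}
\begin{proof}
1. A query $(X,c,t)$ belongs to $L_Z$ only for the prefix $Z$ of $X$ of length $a\lfloor|X|/a\rfloor$. All data entries whose labels start with $X$ are in $L_Z$, and the shortened strings still identify them. So the scope is the same set $E$ in $L$ and in $L_Z$. Extensions contain no queries, so the query lies in exactly one extended block.

Consider an entry of $E$ that lies beyond the block of the query, and let $Y$ be its label in $L_Z$. Every data entry with label $Y$ between the block and this entry also belongs to $E$. As $|E|\le K$, the entry is in the extension. The extended block is therefore a subsequence of $L_Z$ that contains $E$. Any other matching data entry after the query comes after all of $E$, and there is none if $|E|<c$. Hence the scope is still $E$.

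2. An extension has at most $K\sigma^a$ entries, and it is empty unless its block is full. The lists $L_Z$ of one band are disjoint subsequences of $L$.

3. The first $K$ entries with label $Y$ after a block either lie in the next block or are among the first $K$ such entries after that next block.
\end{proof}

After reduction to ranks, the extended blocks are thus compact lists of width $a$. We solve them by applying the same reduction recursively.

\begin{lemma}\label{lm:compact}
A tape machine solves every compact list whose width $\lambda$ is a power of four in
\[
\bigO(\lambda^2\log^2\sigma+\lambda^{3/2}\log^2K)
\]
steps per entry.
\end{lemma}
\begin{proof}
Let $\beta_\lambda=\lceil\log(2K)\rceil+\lambda\log\sigma$. The list has $1\le N\le2^{\beta_\lambda}$ entries, and each entry, together with its index, occupies $\bigO(\beta_\lambda)$ bits. The parameters $K$, $\sigma$, and $\lambda$ are given with the list. Let $C(\lambda)$ denote the worst-case number of steps per entry.

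If $\lambda=1$, all query strings are empty. Number the data entries $1,2,\ldots$ in one scan. A query $(X,c,t)$ preceded by $u$ data entries becomes the range predecessor query $(u,u+c+1,t)$. Lemma~\ref{lm:rp-tape} gives $C(1)=\bigO(\beta_1^2)$.

If $\lambda>1$, let $a=\lambda/4$ and process each of the four bands as follows.
\begin{enumerate}
\item Form the lists $L_Z$ with a stable sort by $Z$, and mark their block boundaries in a scan.
\item Build the extended blocks of each $L_Z$ from last to first, using Lemma~\ref{lm:local}(3). To keep the first $K$ data entries with each label, sort an extended block stably by label, scan it with a counter, and sort the surviving entries by index.
\item Reduce each extended block to ranks, solve it recursively, and translate its answers back.
\end{enumerate}
Finally, sort the answers by query index. Lemma~\ref{lm:local}(1) gives correctness.

To run the recursion on a constant number of tapes, we use the tapes as stacks. A caller pops its pending lists from one stack and pushes their answers onto another. A callee works above markers and erases its workspace when it returns. Thus no call moves a head across the data of its caller.

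By Lemma~\ref{lm:local}(2), the recursive calls receive at most $8N$ entries in total, and all other work takes $\bigO(N\beta_\lambda^2)$ steps. Hence $C(\lambda)\le8C(\lambda/4)+\bigO(\beta_\lambda^2)$, and
\[
C(\lambda)=\bigO\Biggl(\sum_{i=0}^{\log_4\lambda}8^i\Bigl(\frac{\lambda^2\log^2\sigma}{16^i}+\log^2K\Bigr)\Biggr)
=\bigO(\lambda^2\log^2\sigma+\lambda^{3/2}\log^2K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:prp}]
The algorithm has three steps.
\begin{enumerate}
\item \emph{Splitting the queries.} Build the structure of Proposition~\ref{pr:rank} on $S$. Start with the list of data entries $(S[i],A[i])$. For each query $(b,e,X,t)$, compute $r_b=\prank(b,X)$ and $r_e=\prank(e,X)$. For each $u=r_b,r_b+K,r_b+2K,\ldots$ smaller than $r_e$, insert the query $(X,\min(K,r_e-u),t)$ directly before data entry number $\pselect(u+1,X)$. All insertions are done by one radix sort.

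The scopes of these queries partition the set of entries matched by $(b,e,X,t)$, so the largest of their answers is the answer we need. A query of weight $W$ produces at most $1+W/K$ new queries. We thus obtain a list $L$ with at most $3m$ entries in $\bigO(m\sqrt{\log m})$ time.

\item \emph{Building extended blocks.} If $\log\sigma\le\sqrt{\log m}$, let $a$ be the largest power of four not exceeding $\sqrt{\log m}/\log\sigma$. Otherwise, let $a=1$. Pad the labels with zeros so that $a$ divides the width. We process the $\lceil\lambda/a\rceil$ bands one at a time, running this step and the next for each.

A radix sort forms the lists $L_Z$. Lemma~\ref{lm:local}(3) yields each extension in one scan of the next extended block. The scan uses a shared array of $\sigma^a=\bigO(m)$ counters, which a second scan resets. Another radix sort reduces all extended blocks to ranks. This takes $\bigO(m)$ time per band.

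\item \emph{Solving extended blocks.} We distinguish the same two cases.

Suppose that $\log\sigma\le\sqrt{\log m}$. We apply Lemma~\ref{lm:compact} to each extended block. We have $a^2\log^2\sigma\le\log m$, and the assumption on $K$ gives
\[
a^{3/2}\log^2K=\bigO\bigl(a^2\log^2\sigma+(\log m)^{3/4}(\log\log m)^2\bigr)=\bigO(\log m).
\]
So the machine makes $\bigO(\log m)$ steps per entry, which Lemma~\ref{lm:sim} simulates in $\bigO(1)$ time. Writing an entry and reading an answer also take $\bigO(1)$ time. Each band takes $\bigO(m)$ time, and there are $\bigO(1+\lambda\log\sigma/\sqrt{\log m})=\bigO(\sqrt{\log m})$ bands.

Suppose that $\log\sigma>\sqrt{\log m}$. The extended blocks have width $1$. As in the proof of Lemma~\ref{lm:compact}, they are range predecessor instances with $\beta=\bigO(\log(K\sigma))=\bigO(\log\sigma)$. Proposition~\ref{pr:rp-ram} solves one band in $\bigO(m\log\sigma/\sqrt{\log m})$ time. There are $\lambda\le\log m/\log\sigma$ bands.
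\end{enumerate}
In both cases, the total time is $\bigO(m\sqrt{\log m})$. We store only one band at a time. A single run of a tape machine makes $\bigO(\sqrt m)$ steps, which also bounds its tape space. Hence the space is $\bigO(m)$.
\end{proof}

\section{Batched Previous-Occurrence Queries}\label{sec:occ}

In this section, we prove Theorem~\ref{th:batch}. Let $\mu=\lfloor(\sigma\log n)^\gamma\rfloor$. Until Section~\ref{sec:summary}, we assume that $\sigma\le n^{1/(20\gamma)}$, and we set
\[
\tau=\lfloor\tfrac1{20}\log_\sigma n\rfloor,\qquad\Delta=\lceil\log^4n\rceil,\qquad\Lambda=\Delta^2.
\]
Then $\tau\ge1$ and $\tau=\Theta(\log_\sigma n)$. Moreover, $\sigma^\tau\le n^{1/20}$ and $\mu\le n^{1/20}\log^\gamma n$.

\subsection{Preliminaries}

We compute $\SSS$, its lexicographic order, and an LCE structure using Theorem~\ref{th:sss}. We also compute the packed string $\rev T$, using a table that reverses $\tau$ symbols at once, and build an LCE structure for it. All this takes $\bigO(n/\tau)$ time.

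\begin{definition}\label{def:classes}
A query $(j,\ell,t)$ is \emph{long} if $\ell>\Lambda$ and \emph{short} if $\ell<3\tau-1$. Any other query is \emph{anchored} if $\SSS\cap[j\dd j+\ell-2\tau]\ne\emptyset$, and \emph{periodic} otherwise. The \emph{anchor} of an anchored query is the smallest element of this intersection.
\end{definition}

There are at most $\mu\sigma^{3\tau}=\bigO(n/\tau)$ short queries. Since the total pattern length is $\bigO(n)$, there are $\bigO(n/\tau)$ other queries. Sorting the queries by $j$ and merging them with $\SSS$ classifies them and finds their anchors in $\bigO(n/\tau)$ time.

\begin{lemma}\label{lm:period}
The following statements hold.
\begin{enumerate}
\item Let $U$ and $V$ have equal lengths, and let each have a period at most $\tau/3$. If they agree at $\tau$ consecutive positions, then $U=V$.
\item If $[x\dd y)\subseteq[1\dd n-2\tau+1]$ is disjoint from $\SSS$ and $y-x\ge\tau$, then $T[x\dd y+2\tau-1)$ has a period at most $\tau/3$.
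\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that two strings have periods $p,p'\le\tau/3$ and share a substring of length $\tau$. By the periodicity lemma~\cite{FW65}, this substring has period $g=\gcd(p,p')$. It contains a full period of each string, so both strings have period $g$. The first claim follows, because two equally long strings with period $g$ that agree at $g$ consecutive positions are equal.

For the second claim, density implies that $T[i\dd i+3\tau-1)$ has a period at most $\tau/3$ for each $i\in[x\dd y-\tau]$. Consecutive fragments share $3\tau-2\ge\tau$ symbols. By the argument above, their shortest periods are equal. This common value is a period of their union $T[x\dd y+2\tau-1)$.
\end{proof}

\begin{lemma}\label{lm:intervals}
Consider a sequence of $\bigO(m)$ items, with an $\bigO(\log m)$-bit value assigned to each pair of neighbors. A request consists of an item and an $\bigO(\log m)$-bit bound. It asks for the maximal interval around the item within which all values are at least the bound. Any $\bigO(m)$ requests can be answered in $\bigO(m\sqrt{\log m})$ time and $\bigO(m)$ space.
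\end{lemma}
\begin{proof}
Process values and bounds in decreasing order, with values first in case of ties. A value merges the intervals of its two neighbors, and a request reports the current interval of its item. A union--find structure~\cite{Tar75} that stores the endpoints of each set is more than fast enough.
\end{proof}

\subsection{The Long Queries}

Long queries need only a regular sample of the text, as in sparse suffix trees~\cite{KU96}; see also~\cite{HSTV12,EFP23}.

\begin{proposition}\label{pr:long}
The long queries can be answered in $\bigO(n/\log n)$ time.
\end{proposition}
\begin{proof}
Let $M$ be the set of multiples of $\Delta$ in $[1\dd n]$. Using LCE queries, sort the positions $p\in M$ by $T[p\dd n]$ and, separately, by $\rev{T[1\dd p)}$. The two ranks make $p$ a point in the plane. Build a two-dimensional range tree~\cite{Ben80} that stores each canonical subset sorted by $p$. This takes $\bigO(|M|\log^3n)$ time. It lets us find, in $\bigO(\log^3n)$ time, the largest $p$ below a threshold among the points in a rectangle.

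Let $P$ be the pattern of a long query $(j,\ell,t)$. For each $i\in\Occ(P,T)$, there is $\delta\in[0\dd\Delta)$ with $i+\delta\in M$. For fixed $\delta$, a position $p\in M$ satisfies $p-\delta\in\Occ(P,T)$ exactly when $T[1\dd p)$ ends with $P[1\dd\delta]$ and $T[p\dd n]$ starts with $P(\delta\dd\ell]$. These conditions define a rectangle, which we find by binary search with LCE queries. We query it with threshold $t+\delta$ and return the largest value $p-\delta$ over all $\delta$.

There are $\bigO(n/\Lambda)$ long queries and hence $\bigO(n/\Delta)$ rectangles. The total time is $\bigO((n/\Delta)\log^3n)=\bigO(n/\log n)$.
\end{proof}

\subsection{The Short and Periodic Queries}

\begin{lemma}\label{lm:windows}
Suppose that we are given $\bigO(n/\tau)$ fragments of $T$, called \emph{windows}, each of length at most $2\Lambda$. Each window has a \emph{type} in $[0\dd D)$, and windows of the same type are equal as strings. Suppose also that we are given $q$ queries such that every occurrence of each of their patterns is contained in a window. Then these queries can be answered in $\bigO(n/\tau+D+qD\Lambda\log n)$ time.
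\end{lemma}
\begin{proof}
For each type, build the sorted array of the starting positions of its windows. For a query $(j,\ell,t)$, try every type that has a window and every offset $o$ at which the pattern fits within that window. One LCE query tests whether the pattern occurs at this offset. If it does, binary search finds the largest starting position $x$ of this type with $x+o<t$. Return the largest value $x+o$ found.
\end{proof}

\begin{proposition}\label{pr:few}
The short and periodic queries can be answered in $\bigO(n/\tau)$ time.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lm:windows} to each class.

For the short queries, use windows of length $6\tau$ starting at positions $1,1+3\tau,1+6\tau,\ldots$, truncated at the end of $T$. They contain all occurrences of short patterns. The type of a window encodes its length and its contents. Thus $D=\bigO(\tau\sigma^{6\tau})$ and $q\le\mu\sigma^{3\tau}$.

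For the periodic queries, consider each maximal interval $[x\dd y)\subseteq[1\dd n-2\tau+1]$ that avoids $\SSS$ and has length at least $\tau$. By Lemma~\ref{lm:period}(2), the fragment $F=T[x\dd y+2\tau-1)$ has a period at most $\tau/3$. Create windows of length $2\Lambda$ starting at $x,x+\Lambda,x+2\Lambda,\ldots$, truncate them at the end of $F$, and discard those shorter than $\tau$. There are at most $n/\tau$ such intervals, and $|F|\le3(y-x)$, so we create $\bigO(n/\tau)$ windows. By Lemma~\ref{lm:period}(1), a window is determined by its length and its first $\tau$ symbols. We use this pair as its type, so $D=\bigO(\sigma^\tau\Lambda)$.

Let $i$ be an occurrence of the pattern of a periodic query $(j,\ell,t)$. By consistency, $[i\dd i+\ell-2\tau]$ avoids $\SSS$, and this interval has length $\ell-2\tau+1\ge\tau$. So the occurrence lies in one of the fragments $F$. Since $\tau\le\ell\le\Lambda$, it lies in one of the windows. This also shows that the pattern has a period at most $\tau/3$, so it is determined by its length and its first $\tau$ symbols. Hence $q\le\mu\sigma^\tau\Lambda$.

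In both cases, $qD\le\mu\sigma^{9\tau}\polylog n\le\sqrt n\polylog n$, so the time is $\bigO(n/\tau)$.
\end{proof}

\subsection{The Anchored Queries}\label{sec:anchored}

If a pattern begins with a long periodic prefix, its anchor can be far from its start. We handle this by keeping one copy of each synchronizing position for every $\tau$ positions in the gap before it. A similar replication underlies the three-sided minimum queries of~\cite{KK24}.

\paragraph{Definitions}
For $s\in\SSS$, let $\gap(s)$ be the largest $g<s$ such that $[s-g\dd s)$ avoids $\SSS$. An \emph{item} is a pair $(k,s)$ with $s\in\SSS$ and $0\le k\tau\le\gap(s)$. The gaps are disjoint, so there are at most $|\SSS|+n/\tau$ items. Order the items by $k$ and then by the suffix $T[s\dd n]$. If the $u$th item is $(k,s)$, define
\[
A[u]=s,\qquad S[u]=\rev{T[s-(k+1)\tau\dd s-k\tau)},
\]
where positions smaller than $1$ are read as the symbol $0$.

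Consider an anchored query $(j,\ell,t)$ with pattern $P$ and anchor $s_0$. Write
\[
\delta=s_0-j=k\tau+\rho\quad\text{with }\rho\in[0\dd\tau),\qquad X=\rev{P[1\dd\rho]},\qquad P'=P(\delta\dd\ell].
\]
By Definition~\ref{def:classes}, we have $|P'|\ge2\tau$ and $\gap(s_0)\ge\delta$. In particular, $(k,s_0)$ is an item. The items $(k,s)$, for this value of $k$, such that $T[s\dd n]$ starts with $P'$ form an interval $(b\dd e]$ that contains $(k,s_0)$. Let
\[
H=\{A[u]:u\in(b\dd e]\text{ and }X\text{ is a prefix of }S[u]\}.
\]

\paragraph{Combinatorial Properties}

\begin{lemma}\label{lm:occ}
We have $\Occ(P,T)=\{s-\delta:s\in H\text{ and }s>\delta\}$. Moreover, fewer than $\tau$ elements $s\in H$ satisfy $s\le\delta$.
\end{lemma}
\begin{proof}
Let $i\in\Occ(P,T)$ and $s=i+\delta$. Since $\delta+2\tau\le\ell$, we have $T[i+d\dd i+d+2\tau)=T[j+d\dd j+d+2\tau)$ for every $d\in[0\dd\delta]$. By consistency, $s\in\SSS$ and $[i\dd s)$ avoids $\SSS$. So $\gap(s)\ge\delta\ge k\tau$, and $(k,s)$ is an item. Its suffix starts with $P'$. Its label starts with $X$, because $T[i\dd s-k\tau)=P[1\dd\rho]$. Thus $s\in H$ and $s>\delta$.

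Conversely, let $s\in H$ with $s>\delta$. Then $P'$ occurs at $s$, and $T[s-\delta\dd s-k\tau)=P[1\dd\rho]$. It remains to show that
\[
T[s-k\tau\dd s)=T[s_0-k\tau\dd s_0).
\]
This is trivial for $k=0$. For $k\ge1$, both $[s-k\tau\dd s)$ and $[s_0-k\tau\dd s_0)$ avoid $\SSS$. By Lemma~\ref{lm:period}(2), each of $T[s-k\tau\dd s+2\tau-1)$ and $T[s_0-k\tau\dd s_0+2\tau-1)$ has a period at most $\tau/3$. Both strings end with the first $2\tau-1\ge\tau$ symbols of $P'$. By Lemma~\ref{lm:period}(1), they are equal.

Finally, every item $(k,s)$ has $s>\gap(s)\ge k\tau$. Hence $s\le\delta$ implies $s\in(k\tau\dd k\tau+\rho]$, which leaves fewer than $\tau$ values.
\end{proof}

\begin{lemma}\label{lm:weight}
The sum of $|H|$ over all anchored queries is $\bigO(\mu n\Lambda)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:occ}, $|H|<|\Occ(P,T)|+\tau$. There are $\bigO(n/\tau)$ queries, so the terms $\tau$ sum to $\bigO(n)$. A position $i\in[1\dd n]$ and a length $\ell\le\Lambda$ determine at most one string, which is the pattern of at most $\mu$ queries. So the terms $|\Occ(P,T)|$ sum to at most $\mu n\Lambda$.
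\end{proof}

\paragraph{Query Algorithm}

\begin{proposition}\label{pr:anchored}
The anchored queries can be answered in $\bigO((n/\tau)\sqrt{\log n})$ time and $\bigO(n/\tau)$ space.
\end{proposition}
\begin{proof}
Let $m=\Theta(n/\tau)$ bound both the number of items and the number of queries. We proceed in four steps.
\begin{enumerate}
\item Generate the items in the lexicographic order of their suffixes, and sort them stably by $k$. Extract each label from the packed string $\rev T$ in $\bigO(1)$ time. This gives $A$ and $S$ in $\bigO(m)$ time.
\item Assign to neighboring items $(k,s)$ and $(k',s')$ the value $\LCE(s,s')$ if $k=k'$, and $0$ otherwise. Locate the item $(k,s_0)$ of every query by radix sorting the queries together with the items. Lemma~\ref{lm:intervals}, applied to this item with bound $|P'|$, returns $(b\dd e]$.
\item Ask the prefix range predecessor query $(b,e,X,t+\delta)$. The items in $(b\dd e]$ have distinct keys, so its weight is $|H|$. By Lemma~\ref{lm:weight}, the total weight is at most $Km$ for some $K=\Theta(\mu\Lambda\tau)$. This value satisfies $\log K=\bigO(\log\sigma+\log\log m)$ and $K\le n^{1/20}\polylog n\le m^{1/4}$. Also, $\sigma^\tau\le m^{1/4}$ and $|X|<\tau$. Theorem~\ref{th:prp} therefore applies with $\lambda=\tau$.
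\item Let $s$ be the answer, that is, the largest element of $H$ below $t+\delta$. If $s>\delta$, return $s-\delta$. Otherwise, report that $P$ has no occurrence before $t$. Both outcomes are correct by Lemma~\ref{lm:occ}.
\end{enumerate}
Steps 2 and 3 dominate, with $\bigO(m\sqrt{\log m})$ time and $\bigO(m)$ space.
\end{proof}

\subsection{Summary}\label{sec:summary}

\begin{proof}[Proof of Theorem~\ref{th:batch}]
If $\sigma\le n^{1/(20\gamma)}$, combine Propositions~\ref{pr:long}, \ref{pr:few}, and~\ref{pr:anchored}. The space is $\bigO(n/\tau)=\bigO(n/\log_\sigma n)$, and the time is $\bigO((n/\tau)\sqrt{\log n})=\bigO((n\log\sigma)/\sqrt{\log n})$.

Otherwise, $\log\sigma=\Theta(\log n)$, so we may use $\bigO(n\sqrt{\log n})$ time and $\bigO(n)$ space. Build the suffix array, its inverse, and the array of longest common prefixes in $\bigO(n)$ time~\cite{KSB06}. There are $\bigO(n)$ queries, and Lemma~\ref{lm:intervals} finds the suffix array interval of each pattern. The queries then form one $\bigO(\log n)$-bit range predecessor instance, whose positions are suffix ranks and whose keys are text positions. Proposition~\ref{pr:rp-ram} solves it.
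\end{proof}

\section{Sublinear Rightmost LZ77 Factorization}\label{sec:lz}

We now prove Theorem~\ref{th:main}. Let $f_1,\ldots,f_z$ be the phrases, and let $j_1<\cdots<j_z$ be their starting positions. The phrases have total length $n$, so Theorem~\ref{th:batch} applies once we bound their multiplicity.

\subsection{LZ77 with Self-Overlaps}

\begin{lemma}[folklore]\label{lm:mult}
In the factorization with self-overlaps, every string equals at most $\sigma+1$ phrases.
\end{lemma}
\begin{proof}
Suppose that $x<y<z$, that $f_x=f_y$, and that both phrases are followed in $T$ by the same symbol $c$. Then the occurrence of $f_yc$ at $j_y$ has the source $j_x$, which contradicts the maximality of $f_y$. So equal phrases other than $f_z$ are followed by distinct symbols.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} with self-overlaps]
Compute the phrases using Theorem~\ref{th:lz}. For each phrase $f_x$ that has a source, its rightmost source is the answer to the query $(j_x,|f_x|,j_x)$. By Lemma~\ref{lm:mult}, this batch has multiplicity at most $\sigma+1\le\sigma\log n$. Theorem~\ref{th:batch} answers it within the claimed bounds.
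\end{proof}

\subsection{LZ77 without Self-Overlaps}

\begin{lemma}\label{lm:mult-no}
In the factorization without self-overlaps, every string equals at most $2\sigma+1$ phrases.
\end{lemma}
\begin{proof}
Suppose that $x+2\le y<z$, that $f_x=f_y$, and that both phrases are followed by the same symbol $c$. Then $j_x+|f_xc|\le j_y$, so the occurrence of $f_yc$ at $j_y$ has a non-overlapping source. This contradicts the maximality of $f_y$. So, for each $c$, at most two phrases equal to a given string are followed by $c$. Only $f_z$ is followed by no symbol.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} without self-overlaps]
Compute the phrases using Theorem~\ref{th:lz}. An occurrence of $f_x$ at $i$ is a source exactly when $i<j_x-|f_x|+1$. For each phrase that has a source, we therefore ask the query $(j_x,|f_x|,j_x-|f_x|+1)$. By Lemma~\ref{lm:mult-no}, the multiplicity is at most $2\sigma+1\le\sigma\log n$, and Theorem~\ref{th:batch} applies.
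\end{proof}

\end{document}
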